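# Quantum de Sitter and Nariai universes with phantom matter: sharp results without spatial symmetry

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study gravity coupled to a quantum CFT, a phantom scalar and a perfect fluid, without assuming spatial symmetry or fixing the quantum state. Let $a$ and $c$ be the anomaly coefficients. For $c\ge a$, the de Sitter and Nariai solutions are the extreme cases of a sharp inequality obeyed by all compact static regions and instantons with positive scalar curvature. It follows that such a universe, if driven by the anomaly, cannot contain a static black hole when $a/c\le 2/3$. This threshold is exact. When the anomaly has no $\Box R$ term, we also give a local criterion for acceleration in arbitrary time-dependent spacetimes.

---

**1.** An accelerating universe requires a source that violates the strong energy condition. Two candidates are the conformal anomaly [1] and a scalar with negative kinetic energy [2]. Nojiri and Odintsov [3] combined them with a perfect fluid. They found two de Sitter solutions, showed that the fluid can obey the usual energy conditions, and obtained Nariai-type solutions in an approximation.

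Later work treated other homogeneous phantom cosmologies [4], $O(4)$-invariant instantons [5], and spherical black holes with the Weyl term of the anomaly omitted [6]. The trace equation has also been applied to stars with negligible Weyl curvature [7]. Self-consistent Nariai space goes back to [8]. All these results rely on a special geometry, because the quantum stress tensor of a general metric is unknown. This leaves some natural questions. Does the acceleration survive without symmetry? What distinguishes the solutions of [3] among all solutions? Can a universe driven by the anomaly hold a black hole of any size or shape?

In this letter we address these questions using the trace of the field equations, which is known exactly in every state. Our geometric tools are integral inequalities proved by Gursky for closed four-manifolds [9,10]. Related inequalities are known for orbifolds [11] and for static Einstein metrics [12]. We prove the versions needed here, for static metrics that are not Einstein and whose horizons may have different temperatures. To our knowledge, these versions and their consequences for semiclassical gravity are new. The classification of instantons in Section 4 is a direct application of [13,14].

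**2.** The field equations are

$$R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=8\pi G\Big\{(\rho+p)U_\mu U_\nu+pg_{\mu\nu}-\partial_\mu C\partial_\nu C+\tfrac12g_{\mu\nu}(\partial C)^2+\langle T_{\mu\nu}\rangle\Big\},\tag{1}$$

with the anomaly

$$\langle T^\mu{}_\mu\rangle=bF+b'\mathcal G+\left(\tfrac23b+b''\right)\Box R,\qquad b=\frac{c}{16\pi^2},\quad b'=-\frac{a}{16\pi^2}.$$

Here $F$ is the square of the Weyl tensor $W$, $\mathcal G$ is the Gauss–Bonnet invariant, and $a,c>0$. Define

$$\ell^2=\frac{Ga}{\pi},\quad \delta=\frac ca-1,\quad \epsilon=8\pi G\left(\tfrac23b+b''\right),\quad \Lambda(x)=2\pi G\left(\rho-3p-(\partial C)^2\right).$$

Any further classical matter adds $-2\pi GT^\mu{}_\mu$ to $\Lambda$. In particular, Maxwell fields and radiation add nothing.

Let $E_{\mu\nu}$ be the trace-free Ricci tensor and $E^2=E_{\mu\nu}E^{\mu\nu}$. Since $6(\mathcal G-F)=R^2-12E^2$, the trace of (1) is

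$$R-4\Lambda+\epsilon\Box R=\frac{\ell^2}{12}\left(R^2-12E^2-6\delta F\right).\tag{2}$$

We first list the exact solutions that will turn out to be extreme. The Einstein spaces $S^4$, $\mathbb{CP}^2$ and $S^2\times S^2$ have $6F=kR^2$ with $k=0,1,2$ respectively. On each of them, a symmetric tensor invariant under all isometries is a multiple of the metric. For $S^2\times S^2$ this uses the exchange of the two factors.

Suppose that the Euclidean vacuum respects the isometries, as it does for free fields (bosonic ones on $\mathbb{CP}^2$). Then $\langle T_{\mu\nu}\rangle$ is exactly proportional to $g_{\mu\nu}$. If the classical matter acts as a constant $\Lambda$, all of (1) reduces to

$$R-4\Lambda=\frac{\gamma_k\ell^2}{12}R^2,\qquad \gamma_k=1-k\delta .\tag{3}$$

For $\gamma_k>0$ and $\gamma_k\ell^2\Lambda\le3/4$, the roots are

$$R^{(k)}_\pm=\frac{6}{\gamma_k\ell^2}\left(1\pm\sqrt{1-\tfrac43\gamma_k\ell^2\Lambda}\right).\tag{4}$$

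The cases $k=0$ and $k=2$ continue to de Sitter and Nariai space. The latter exists without classical matter precisely when $\gamma_2>0$, that is, when $a/c>2/3$. Its anomaly is $(16b/3+8b')/L^4$, where $L$ is the common radius. This is four times the value used in [3], which does not affect the threshold.

The matter of [3] is $C=qt$ with a comoving fluid obeying $\rho+p=q^2$. It acts as $\Lambda=4\pi G(\rho-p)$, and all energy conditions hold for the fluid if $0\le p\le\rho$. In an expanding background this configuration has $\Box C\neq0$, so the phantom and the fluid exchange energy. Our results use no equation of motion for $C$ and hold with or without such an exchange.

Now take an arbitrary spacetime and a unit timelike vector $u$. Set

$$X=-R_{\mu\nu}u^\mu u^\nu,\qquad Y=\left(R_{\mu\nu}-\tfrac12Rg_{\mu\nu}\right)u^\mu u^\nu .$$

A small ball of free particles at rest relative to $u$ has volume $v$ with $\ddot v/v=X$. Thus $X>0$ means acceleration. The total energy density is $Y/8\pi G$.

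Let $j_i$ be the mixed components of the Ricci tensor in the frame of $u$, so that $|j|/8\pi G$ is the total energy flux. Let $\Pi_{ij}$ be the trace-free part of its spatial components. Then

$$R=2(X+Y),\qquad E^2=\tfrac13(Y-X)^2-2j^2+\Pi^2 .$$

Substitution in (2) gives the identity

$$(2\ell^2X-3)(2\ell^2Y-3)=d+3\ell^4\Pi^2+\tfrac32\ell^4\delta F+3\ell^2\epsilon\Box R,\tag{5}$$

where $d=9-12\ell^2\Lambda-6\ell^4j^2$.

If $\epsilon=0$, $\delta F\ge0$ and $d>0$, the product in (5) is at least $d$. The two factors then have a common sign, which cannot change along a connected set. Their sum is $\ell^2R-6$, and its modulus is at least $2\sqrt d$. This proves the following.

**Theorem 1.** *Let $\epsilon=0$. Suppose that $\delta F\ge0$ and $d>0$ on a connected set carrying a continuous unit timelike field $u$. If $R>6/\ell^2$ at one point, then throughout the set*

$$X>\frac{3}{2\ell^2},\qquad Y>\frac{3}{2\ell^2},\qquad R\ge\frac{6+2\sqrt d}{\ell^2}.$$

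*Otherwise $X,Y<3/2\ell^2$ and $R\le(6-2\sqrt d)/\ell^2$ throughout.*

The condition $\epsilon=0$ can be arranged by a finite $R^2$ counterterm. The condition $\delta F\ge0$ holds in every spacetime when $c=a$. It also holds for $c>a$ when the Weyl tensor is purely electric.

For $j=0$, the bounds on $R$ are exactly the de Sitter values $R^{(0)}_\pm$. For the matter of [3], $d>0$ is the strict form of the existence condition found there. The bound on $X$ is optimal, since de Sitter space approaches it as $\Lambda\to3/4\ell^2$.

Under these conditions, then, the whole upper branch accelerates, whatever the anisotropy or inhomogeneity, and the fluid need not violate any energy condition. For example, a diagonal Bianchi I metric has $j=0$, $F\ge0$ and $Y\le3H^2$, where $H$ is the mean Hubble rate. If $\epsilon=0$, $c\ge a$ and $\Lambda<3/4\ell^2$, an expanding solution on the upper branch therefore keeps $H>1/(\sqrt2\,\ell)$ in any state.

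**3.** From now on $\epsilon$ is arbitrary. We consider two kinds of compact region $M$.

An *instanton* is a closed, connected, oriented Riemannian four-manifold satisfying (2). Integrals are taken with its volume element.

A *static region* is a solution of (2) of the form

$$ds^2=-N^2dt^2+h_{ij}dx^idx^j$$

over a compact, connected, oriented three-manifold $\Sigma$. The lapse $N$ is positive in the interior and vanishes on the boundary components $B_i$. These are regular non-degenerate horizons, with surface gravities $\kappa_i$ and Euler numbers $\chi_i$. Regularity means that $g=N^2d\tau^2+h$ extends smoothly over $B_i$ when $\tau$ has period $2\pi/\kappa_i$. The $\kappa_i$ need not agree. A black hole inside a cosmological horizon gives at least two boundary components.

The scalars in (2) are the same for $ds^2$ and for $g$, so we work with $g$. We use only $\tau$-independent tensors, and we set $\int f=\int_\Sigma fN\,dv_h$. A tensor is called smooth if it is smooth in the interior and in each of the smooth extensions near the horizons. By a partition of unity, integration by parts has no horizon terms. Rellich's theorem, elliptic regularity and the strong maximum principle hold as on a closed manifold.

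We call $M$ *positive* if the operator $D=-6\Delta+R$ is positive. This property is conformally invariant, and it holds whenever $R\ge0$ and $R\not\equiv0$.

Let $V=\int1$, let a bar denote the mean value, and put

$$S=\int\left(R^2-12E^2\right),\qquad Z=6\int F=\int\left(w_+^2+w_-^2\right).$$

Here $w_\pm^2=6W^\pm_{\mu\nu\rho\sigma}W^{\pm\,\mu\nu\rho\sigma}$, and $W^\pm$ are the self-dual and anti-self-dual parts of $W$. Integrating (2) removes the $\Box R$ term:

$$(\bar R-4\bar\Lambda)V=\frac{\ell^2}{12}(S-\delta Z).\tag{6}$$

For an instanton, $S+Z=6\int\mathcal G=192\pi^2\chi$. For a static metric,

$$\mathcal G=8N^{-1}G^{ij}\nabla_i\nabla_jN,$$

where $G^{ij}$ is the divergence-free Einstein tensor of $h$. Each horizon is totally geodesic, so the normal component of $G^{ij}$ there is minus its Gauss curvature. Also $|\nabla N|=\kappa_i$ on $B_i$. Hence

$$S+Z=96\pi\sum_i\kappa_i\chi_i .\tag{7}$$

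A change $g\to\phi^2g$ preserves $Z$ and the $\kappa_i$, and therefore it preserves $S$.

Let $M$ be positive, and let $f\ge0$ be a Lipschitz function that is not identically zero. The minimum $\mu>0$ of $\int\phi D\phi\big/\int f\phi^2$ is attained by a positive function $\phi\in C^{2,\alpha}$ with $D\phi=\mu f\phi$. The metric $\hat g=\phi^2g$ has $\hat R=\mu f/\phi^2$ and volume element $d\hat v=\phi^4dv$. Consequently

$$S=\mu^2\int f^2-12\int\hat E^2\,d\hat v.\tag{8}$$

The integral identities that we apply to $\hat g$ contain at most two derivatives of $\phi$, so they follow from the smooth case by approximation. We now derive four facts.

**(i)** Take $f=1$. A constant test function gives $0<\mu\le\bar R$, so

$$S\le\bar R^2V.\tag{9}$$

Equality forces $\phi$ to be constant and $E=0$. Thus equality holds exactly for Einstein metrics.

**(ii)** Suppose that there is a harmonic self-dual two-form $\omega\not\equiv0$. It remains harmonic in every conformal metric. The Weitzenböck formula reads

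$$\int\left(|\nabla\omega|^2+\tfrac13R|\omega|^2-2W^+(\omega,\omega)\right)=0.$$

On self-dual forms, $W^+$ is a trace-free symmetric $3\times3$ matrix of squared norm $w_+^2/24$. Its largest eigenvalue is therefore at most $w_+/6$. In the metric $\hat g$ this gives

$$\int\left(|\hat\nabla\omega|^2+\tfrac13\left(\hat R-w_+\phi^{-2}\right)|\omega|^2\right)d\hat v\le0.\tag{10}$$

The choice $f=1$ shows that $w_+\not\equiv0$, so we may choose $f=w_+$. Then $\hat R-w_+\phi^{-2}=(\mu-1)w_+\phi^{-2}$. If $\mu\ge1$, (10) makes $\omega$ parallel, hence nowhere zero, and then forces $\mu=1$. So $\mu\le1$, and (8) gives

$$S\le\int w_+^2 .\tag{11}$$

The same argument applies to anti-self-dual forms.

We also need the equality case when $g$ is Einstein. Then $\mu=1$, $\hat E=0$ and $\hat\nabla\omega=0$. Since $E=\hat E=0$, the function $y=1/\phi$ obeys $\nabla_\mu\nabla_\nu y=\psi g_{\mu\nu}$ for some function $\psi$. Taking the divergence shows that $\psi+Ry/12$ is constant, so $y$ is smooth. The Ricci identity then gives $W_{\mu\nu\rho\sigma}\nabla^\sigma y=0$.

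In four dimensions $W_{\mu\alpha\beta\gamma}W_\nu{}^{\alpha\beta\gamma}=\frac14Fg_{\mu\nu}$, and therefore $F|\nabla y|^2=0$. But $\hat R=w_+\phi^{-2}$ is a nonzero constant, so $F>0$ everywhere. Hence $\phi$ is constant and $\omega$ is parallel for $g$.

**(iii)** We claim that a positive static region obeys

$$Z\ge2S\qquad\text{unless $\Sigma$ is a three-ball.}\tag{12}$$

We may assume $S>0$. By (7), the boundary is then nonempty.

Suppose first that there are at least two horizons. Consider the forms $d\psi\wedge d\tau$, where $\psi=1$ near $B_1$ and $\psi=0$ near the other horizons. Let $\Phi$ be the element of least norm in their $L^2$ closure. The squared norms satisfy

$$\int_\Sigma N^{-1}|\nabla\psi|^2dv_h\ge(\max N)^{-1}\int_\Sigma|\nabla\psi|^2dv_h .$$

The last integral is bounded below by the capacity between the horizons, which is positive. So $\Phi\ne0$.

The form $\Phi$ is weakly closed. By minimality, it is orthogonal to $d(\eta\,d\tau)$ for every $\eta$ supported in the interior. This extends to functions with $\eta=O(r^2)$ and $\nabla\eta=O(r)$, where $r$ is the distance to a horizon, because a cutoff at $r\sim r_0$ has an error of squared norm $O(r_0^2)$.

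Now take any smooth test one-form in one of the local extensions. Average it over $\tau$ and keep the part that is odd under $\tau\to-\tau$. The result has the form $\eta\,d\tau$ just described. These operations do not change the pairing with $\Phi$, which is invariant and odd. Therefore $\Phi$ is also weakly coclosed, and so it is smooth and harmonic.

Since $\Phi\wedge\Phi=0$, both $\Phi+{*\Phi}$ and $\Phi-{*\Phi}$ are nonzero. Adding the two inequalities (11) gives $Z\ge2S$.

Suppose next that there is a single horizon. By (7) it is a sphere. We use two known facts: a closed simply connected three-manifold is $S^3$, and fundamental groups of compact three-manifolds are residually finite [15]. If $\Sigma$ is not a ball, they imply that it has a connected finite cover of degree greater than one.

This cover has several horizons. It is positive, because the positive eigenfunction of $D$ lifts to it. Both $S$ and $Z$ are multiplied by the degree, so (12) follows from the first case.

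**(iv)** Let $S>0$ in a positive static region. Applying (9) to $\phi^2g$ gives, for every smooth $\phi>0$,

$$\sqrt S\le\int\phi D\phi\Big/\Big(\int\phi^4\Big)^{1/2}.$$

Take the standard Yamabe test functions concentrating at a point of $B_i$ [16]. They can be chosen independent of $\tau$. In the smooth extension their quotient tends to the value for the round sphere, $8\sqrt6\,\pi$. Our measure is $\kappa_i/2\pi$ times the Riemannian measure there. Since $i$ is arbitrary,

$$S\le192\pi\,\kappa_{\min}.\tag{13}$$

We can now state the main result.

**Theorem 2.** *Let $c\ge a$, and let $M$ be a positive static region or instanton. Then, for every $\epsilon$ and every state,*

$$\bar R-4\bar\Lambda\le\frac{\ell^2}{12}\max(\gamma_k,0)\,\bar R^2,\qquad\gamma_k=1-k\Big(\frac ca-1\Big),\tag{14}$$

*where one may take*

- *$k=0$ always;*
- *$k=1$ for an instanton with second Betti number $b_2>0$;*
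- *$k=2$ for an instanton with indefinite intersection form, or for a static region whose slice $\Sigma$ is not a three-ball.*

*If $c>a$ and $\gamma_k>0$, equality holds exactly when $M$ is locally de Sitter, $\mathbb{CP}^2$ or Nariai, for $k=0,1,2$ respectively. If $c=a$, equality holds exactly for Einstein metrics.*

*Proof.* In each case $Z\ge kS$. For instantons this follows from Hodge theory and (11). For static regions it is (12).

If $S\le0$, the right side of (6) is nonpositive. If $S>0$, then (9) gives

$$S-\delta Z\le\gamma_kS\le\max(\gamma_k,0)\,\bar R^2V.$$

This proves (14).

Let $\gamma_k>0$. Equality requires equality in (9), so $g$ is Einstein. For $\delta=0$ this is also sufficient. For $\delta>0$ we need $Z=kS$ as well, and there are three cases.

- For $k=0$ we get $W=0$, so the curvature is constant.
- For $k=1$, orient $M$ so that $\omega$ is self-dual. Then $W^-=0$, and $\omega$ is parallel by (ii). A Kähler–Einstein surface with $W^-=0$ has constant holomorphic sectional curvature, so $M$ is $\mathbb{CP}^2$.
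- For $k=2$ there are parallel forms of both dualities, on a finite cover if necessary. The metric is locally a product of two surfaces, whose curvatures agree by the Einstein condition. In the static case $\partial_\tau$ lies in the plane of $\Phi$, so the Lorentzian metric is locally $dS_2\times S^2$.

The converse follows from (3). ∎

For $\gamma_k>0$, inequality (14) says that $\bar R$ cannot lie strictly between the two values (4), evaluated at $\bar\Lambda$. The de Sitter solutions of [3] are thus the edges of a gap that no positive solution can enter. When a black hole is present, the edges are the two Nariai solutions.

The hypothesis $c\ge a$ is necessary. For $c<a$ one has $\gamma_2>1$, and Nariai space itself violates (14) with $k=0$.

One bound remains valid for all $a,c>0$. Write $S-\delta Z=(S+Z)-(c/a)Z$, and note that (12) means $Z\ge\frac23(S+Z)$. By (6) and (7), every positive static region whose slice is not a ball obeys

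$$(\bar R-4\bar\Lambda)V\le8\pi\ell^2\Big(1-\frac{2c}{3a}\Big)\sum_i\kappa_i\chi_i .\tag{15}$$

Nariai space attains equality.

**4.** Call a positive region *anomaly-driven* if $\bar R>4\bar\Lambda$. This says that its mean curvature exceeds what the classical matter alone would produce.

Positivity implies $\bar R>0$, so the condition is automatic when $\bar\Lambda\le0$. That covers the absence of classical matter, and any combination of radiation, Maxwell fields and a time-independent phantom. If $\epsilon=0$, $c\ge a$ and $\Lambda<3/4\ell^2$, every static region on the upper branch of Theorem 1 is positive and anomaly-driven, because $R>4\Lambda$ and $R>0$ there.

**Theorem 3.** *Let $M$ be anomaly-driven, with any $\epsilon$ and in any state.*

*(a) If $a/c\le2/3$ and $M$ is static, then $\Sigma$ is a three-ball. In particular, there is one spherical horizon and no black hole.*

*(b) If $a<c$ and $M$ is static, then*

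$$\sum_i\kappa_i\chi_i<\frac{2c}{c-a}\,\kappa_{\min}.$$

*(c) If $M$ is an instanton, it is diffeomorphic to $S^4$ when $a/c\le1/2$. It is homeomorphic to $S^4$ or $\mathbb{CP}^2$ when $a/c\le2/3$.*

*Proof.* In (a) we have $\gamma_2\le0$. If $\Sigma$ were not a ball, (14) would give $\bar R\le4\bar\Lambda$, a contradiction.

In (b) and (c), equation (6) gives $S>\delta Z\ge0$. Hence $(1+\delta)S>\delta(S+Z)$, and (b) follows from (7) and (13).

For (c) we use three results on closed oriented four-manifolds with $D>0$ and $S>0$:

- the conformal class contains a metric of positive Ricci curvature [13];
- if $Z<S$, the manifold is diffeomorphic to $S^4$ [13];
- if $Z<2S$, then $b_2\le1$ ([14], Lemma 2.5, where $\beta=4Z/S$).

For $\delta\ge1$ the second result applies. For $\delta\ge1/2$, the first shows that $\pi_1(M)$ is finite. The third then gives $\chi\in\{2,3\}$ both for $M$ and for its universal cover. Since $\chi$ is multiplicative under covers, $M$ is simply connected. A smooth, closed, simply connected four-manifold with $b_2\le1$ is homeomorphic to $S^4$ or $\mathbb{CP}^2$ [17]. ∎

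The thresholds in (a) and (c) are exact. With the invariant vacua of Section 2 and no classical matter, Nariai space solves the full equations (1) for $a/c>2/3$, and $\mathbb{CP}^2$ does so for $a/c>1/2$. Both are anomaly-driven.

For $N_0$ conformal scalars, $N_{1/2}$ Dirac fields and $N_1$ vectors, the coefficients quoted in [3] give

$$3a-2c=\frac{38N_1-N_0-N_{1/2}}{120}.$$

An anomaly-driven static black hole is therefore possible if and only if

$$N_0+N_{1/2}<38N_1 .$$

In particular, scalars and fermions alone cannot support one, whatever its charge, shape or temperature.

For $2/3<a/c<1$ black holes can occur, but (b) restricts them. If all horizons are spheres, both their number and the ratio of any two surface gravities are less than $c/(c-a)$. By contrast, classical gravity with a positive cosmological constant admits static solutions with any number of small black holes [18].

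In summary, the de Sitter and Nariai universes of the model with CFT, phantom and fluid are the extreme cases of bounds that require no spatial symmetry. The ratio $a/c$ decides whether an anomaly-driven universe can hold a static black hole. Since only the trace equation was used, we have not classified the metrics that satisfy (14) strictly, nor studied their stability. It remains open whether Theorem 3(a) extends to rotating or degenerate horizons, and whether an averaged form of Theorem 1 holds for $\epsilon\ne0$.
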